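\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\bmu}{{\bm{\mu}}}
\newcommand{\bnu}{{\bm{\nu}}}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\poly}{poly}

\title{Approximating the Largest Root:\\ A Short Proof by Telescoping}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Anari, Oveis Gharan, Saberi, and Srivastava proved nearly matching bounds on how accurately the top $k$ coefficients of a degree $n$ polynomial with nonnegative roots determine its largest root. Their lower bound splits into three ranges of $k$, and relies on graphs of large girth and on the Marcus--Spielman--Srivastava signing theorem. We prove it for all $1\le k<n$ with one explicit pair of polynomials, using a telescoping product and the intermediate value theorem. The largest roots of the pair have ratio exactly $\cosh^2\bigl(\frac{1}{2k}\log\lceil n/k\rceil\bigr)$. This also yields, unconditionally, the $\Omega(n^{1/k})$ bound that they derived from Erd\H{o}s's girth conjecture.
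\end{abstract}

\tableofcontents

\section{Introduction}

Given $n$ nonnegative numbers $\bmu=(\mu_1,\dots,\mu_n)$, write
\[ \chi_\bmu(x):=\prod_{i=1}^n(x-\mu_i)=x^n+c_1x^{n-1}+\dots+c_n, \]
and call $c_1,\dots,c_k$ the top $k$ coefficients of $\chi_\bmu$. Anari, Oveis Gharan, Saberi, and Srivastava \cite{AOSS18} studied the following question.

\begin{problem}\label{prob:main}
Up to what factor is $\max_i\mu_i$ determined by $n$ and $c_1,\dots,c_k$?
\end{problem}

Their main result consists of an algorithm and a nearly matching lower bound. We prove both. Our contribution is the proof of the lower bound, which is the difficult half.

\paragraph{The Algorithm.}
In time $\poly(k)$ one can achieve the factor $n^{1/k}$ for $k\le\log n$, and the factor $1+O(\frac{\log n}{k})^2$ for $k>\log n$ (Theorem~\ref{thm:upper}). The argument of \cite{AOSS18} is already short, and we include it with only cosmetic changes.

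\paragraph{One Construction for All the Lower Bounds.}
In the same two ranges, no algorithm can do better than $n^{\Omega(1/k)}$ and $1+\Omega(\frac{\log(2n/k)}{k})^2$ respectively (Theorem~\ref{thm:lower} and Corollary~\ref{cor:lower}). The idea is to move a single root from $1$ to a point $\beta>1$ in about $n/k$ equal steps. Each step is given its own block of $k$ roots in $(0,1)$, which move so as to cancel its effect on the top $k$ coefficients. The block is described by an explicit perturbation of a Chebyshev polynomial, and the only thing to verify is that this perturbation still has $k$ roots in $(0,1)$.

\subsection{Motivation and Earlier Work}

Problem~\ref{prob:main} comes from the method of interlacing families, where one has to compare the largest roots of polynomials whose top coefficients are much easier to compute than the rest. In \cite{AOSS18} the upper bound leads to subexponential algorithms, for the Kadison--Singer problem among others, and the lower bound shows the limits of that approach. Polynomial time algorithms for Kadison--Singer have recently been announced; see for example \cite{EJ26,JSS26}.

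\paragraph{The Original Proof.}
The only earlier proof of the lower bound that we know is the one in \cite{AOSS18}. For $k=O(\log n)$ it takes a graph of large girth due to Lazebnik and Ustimenko \cite{LU95} and compares two signings of it: the trivial one, and one of small spectral radius supplied by Marcus, Spielman, and Srivastava \cite{MSS15}. A count of closed walks shows that the two spectra have the same low moments. For intermediate $k$ these examples are composed with Chebyshev polynomials. For $k=\Omega(n)$ the proof uses the pair $T_{k+1}\pm1$, where $T_{k+1}$ is a Chebyshev polynomial.

From this last case we borrow the use of Chebyshev polynomials, and the device of comparing two polynomials of degree $k+1$ that differ by a constant. That device is classical in the Prouhet--Tarry--Escott problem. Locating roots by the signs at the extrema of a Chebyshev polynomial is also classical.

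\paragraph{Connections to Equal-Weight Quadrature.}
Matching top coefficients is the same as matching moments with equally weighted nodes. Correcting moments by slightly displacing groups of nodes is an established technique for that task; see Peled \cite{Pel10}, and Lee and Jo \cite[Section~5]{LJ26}. Those constructions use exponentially or polynomially many nodes in $k$, whereas here $n$ may be as small as $k+1$. We use none of their results.

\paragraph{Discussion.}
The new proof needs no graphs and no case distinction in the construction. It also gives the bound $n^{1/k}/6$ for all $k<n$, so the factor $n^{1/k}$ is optimal up to an absolute constant. In \cite[Theorem~3.3]{AOSS18}, a bound of $\Omega(n^{1/k})$ was obtained for fixed $k$ and large $n$ under Erd\H{o}s's girth conjecture. We do not revisit the applications in \cite{AOSS18} or its result on noisy coefficients.

\section{Preliminaries}

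Throughout, $n\ge2$ and $1\le k\le n$. Logarithms are natural, $\R_+=[0,\infty)$, and $\mu_{\max}=\max_i\mu_i$. Running times count arithmetic operations, comparisons, and root extractions on real numbers.

\paragraph{Symmetric Polynomials.}
The coefficients of $\chi_\bmu$ are $c_j=(-1)^je_j(\bmu)$, where $e_j$ is the $j$-th elementary symmetric polynomial. The power sums $p_j(\bmu)=\sum_i\mu_i^j$ obey Newton's identities,
\[ p_j=(-1)^{j-1}je_j+\sum_{i=1}^{j-1}(-1)^{i-1}e_i\,p_{j-i}\qquad(1\le j\le n). \]
Hence, for a given polynomial $f$ of degree at most $k$, we can compute $\sum_if(\mu_i)$ from $n$ and $e_1(\bmu),\dots,e_k(\bmu)$ in time $\poly(k)$. Only the algorithm uses this.

\paragraph{Chebyshev Polynomials.}
The recurrence $T_0=1$, $T_1=x$, $T_{j+1}=2xT_j-T_{j-1}$ produces a polynomial $T_k$ of degree $k$ with $T_k(\cos\theta)=\cos k\theta$ and $T_k(\cosh\theta)=\cosh k\theta$. We rescale it to the interval $[0,1]$ by setting
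\[ T(x):=T_k(2x-1). \]
The following standard properties are verified in Appendix~\ref{app:facts}.

\begin{fact}\label{fact:cheb}\leavevmode
\begin{enumerate}
\item[(a)] $|T|\le1$ on $[0,1]$, and there are points $1=x_0>x_1>\dots>x_k=0$ with $T(x_j)=(-1)^j$.
\item[(b)] $T$ is increasing and convex on $[1,\infty)$.
\item[(c)] $T\bigl(\cosh^2\frac{\log y}{2k}\bigr)=\frac12\bigl(y+\frac1y\bigr)$ for every $y\ge1$.
\end{enumerate}
\end{fact}

\section{Approximation of the Largest Root}

We first state the upper bound.

\begin{theorem}[{\cite[Theorem~3.1]{AOSS18}}]\label{thm:upper}
From $n$ and $e_1(\bmu),\dots,e_k(\bmu)$, where $\bmu\in\R_+^n$, one can compute in time $\poly(k)$ a number $\mu^*$ such that $\mu^*\le\mu_{\max}\le\alpha_{k,n}\,\mu^*$, with
\[
\alpha_{k,n}=\begin{cases}
n^{1/k}&k\le\log n,\\
1+O\bigl(\frac{\log n}{k}\bigr)^2&k>\log n.
\end{cases}
\]
\end{theorem}

The lower bound is a single formula.

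\begin{theorem}\label{thm:lower}
Let $1\le k<n$. Some pair $\bmu,\bnu\in\R_+^n$ satisfies $e_j(\bmu)=e_j(\bnu)$ for $1\le j\le k$, while
\[ \mu_{\max}=1\qquad\text{and}\qquad\nu_{\max}=\beta_{k,n}:=\cosh^2\frac{\log\lceil n/k\rceil}{2k}. \]
\end{theorem}

An algorithm receives the same input for $\bmu$ and $\bnu$, so it cannot guarantee a factor below $\beta_{k,n}$. Elementary estimates of $\cosh$ give the following.

\begin{corollary}\label{cor:lower}
For $1\le k<n$ we have
\[
\text{\rm(i)}\ \ \beta_{k,n}\ge n^{1/(17k)}\ \text{ if }k\le\log n,\qquad
\text{\rm(ii)}\ \ \beta_{k,n}\ge1+\Bigl(\frac{\log(2n/k)}{4k}\Bigr)^2,\qquad
\text{\rm(iii)}\ \ \beta_{k,n}\ge\frac{n^{1/k}}{6}.
\]
\end{corollary}

Parts (i) and (ii) give \cite[Theorem~3.2]{AOSS18} in full. Part (iii) gives the conclusion of \cite[Theorem~3.3]{AOSS18} without the girth conjecture.

\subsection{Proof of Theorem \ref{thm:upper}: The Algorithm}

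If $k\le\log n$, return $(p_k(\bmu)/n)^{1/k}$. This is correct because $\mu_{\max}^k\le p_k(\bmu)\le n\mu_{\max}^k$.

Now let $k>\log n$, and write $e_1=e_1(\bmu)$. If $e_1=0$, return $0$. Otherwise put $\gamma=\cosh^2\frac{\log 4n}{2k}$, so that $T(\gamma)>2n$. For $t>0$ we can compute $S(t):=\sum_iT(\mu_i/t)$ in time $\poly(k)$. By Fact~\ref{fact:cheb},
\[
t\ge\mu_{\max}\ \Longrightarrow\ S(t)\le n,
\qquad\qquad
t\le\mu_{\max}/\gamma\ \Longrightarrow\ S(t)>2n-(n-1)>n.
\]
Return the first $t$ in the sequence $e_1,e_1/\gamma,e_1/\gamma^2,\dots$ with $S(t)>n$. Then $t<\mu_{\max}\le e_1$. So $\gamma t$ was tried and rejected, which gives $\mu_{\max}<\gamma^2t$.

Since $\frac{\log4n}{2k}\le\frac{3\log n}{2k}<\frac32$, we have $\log\gamma=\Theta\bigl((\frac{\log n}{k})^2\bigr)$ and $\gamma^2=1+O(\frac{\log n}{k})^2$. Since $e_1\le n\mu_{\max}$, the number of trials is at most $3+\log n/\log\gamma=O(k^2)$.\qed

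\subsection{Proofs of Theorem \ref{thm:lower} and Corollary \ref{cor:lower}: The Lower Bounds}

Let $m=\lceil n/k\rceil-1$, so that $m\ge1$ and $mk+1\le n$. Write $\beta=\beta_{k,n}>1$. Fact~\ref{fact:cheb}(c) with $y=m+1$ gives
\begin{equation}\label{eq:beta}
T(\beta)<m+1.
\end{equation}
We will go from $1$ to $\beta$ in $m$ steps of length $\eps=(\beta-1)/m$. For $a\in[1,\beta]$ define the polynomials
\[ D_a(x):=\frac{T(a)-T(x)}{a-x},\qquad P_a(x):=T(x)-\eps D_a(x). \]
Since $D_a$ has degree $k-1$, the polynomial $P_a$ has the same leading term as $T$. Multiplying its definition by $x-a$ gives
\begin{equation}\label{eq:step}
(x-a)\,P_a(x)=(x-a-\eps)\,T(x)+\eps T(a).
\end{equation}
In words, moving the root $a$ to $a+\eps$ while replacing $P_a$ by $T$ changes only the constant term.

\begin{lemma}\label{lem:roots}
For every $a\in[1,\beta]$, all $k$ roots of $P_a$ are real and lie in $(0,1)$.
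\end{lemma}

We deduce the theorem first and then prove the lemma.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $a_i=1+i\eps$, so that $a_0=1$ and $a_m=\beta$. By \eqref{eq:step}, for $0\le i<m$,
\[ \frac{(x-a_i)\,P_{a_i}(x)}{(x-a_{i+1})\,T(x)}=1+O(x^{-k-1})\qquad\text{as }x\to\infty. \]
Multiply these $m$ relations. The linear factors telescope, leaving
\begin{equation}\label{eq:pair}
\frac{(x-1)\,P_{a_0}(x)\cdots P_{a_{m-1}}(x)}{(x-\beta)\,T(x)^m}=1+O(x^{-k-1}).
\end{equation}
The numerator and denominator have degree $mk+1\le n$ and the same leading coefficient. Let $\bmu$ and $\bnu$ list their respective roots, padded with zeros to length $n$. The roots of each $P_{a_i}$ and of $T$ lie in $(0,1)$, by Lemma~\ref{lem:roots} and Fact~\ref{fact:cheb}(a). Hence $\bmu,\bnu\in\R_+^n$, with $\mu_{\max}=1$ and $\nu_{\max}=\beta$.

The left side of \eqref{eq:pair} equals $\chi_\bmu/\chi_\bnu$, so $\chi_\bmu(x)-\chi_\bnu(x)=O(x^{n-k-1})$. This says that the top $k$ coefficients agree.
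\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:roots}]
By the intermediate value theorem, it suffices to show that $P_a$ alternates in sign at the points $x_0,\dots,x_k$ of Fact~\ref{fact:cheb}(a).

If $j$ is odd, then $x_j<a$ and $T(x_j)=-1<T(a)$. Thus $D_a(x_j)>0$, and $P_a(x_j)<0$.

If $j$ is even, then $T(x_j)=1=T(1)$. For $a>1$, the inequality $x_j\le1$ and the convexity of $T$ on $[1,\beta]$ give
\[ D_a(x_j)=\frac{T(a)-1}{a-x_j}\le\frac{T(a)-1}{a-1}\le\frac{T(\beta)-1}{\beta-1}=\frac{T(\beta)-1}{m\eps}. \]
The resulting bound on $D_a(x_j)$ also holds at $a=1$, because $D_a(x_j)$ is a polynomial in $a$. By \eqref{eq:beta},
\[ P_a(x_j)\ge1-\frac{T(\beta)-1}{m}>0.\qedhere \]
\end{proof}

The argument works for any $\beta>1$ satisfying \eqref{eq:beta}. For instance, $k=2$, $n=5$, $\beta=1.2$ produces
\[ (x-1)(x^2-1.1x+0.125)(x^2-1.1x+0.115)\qquad\text{and}\qquad(x-1.2)(x^2-x+0.125)^2, \]
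both of which begin $x^5-3.2x^4+3.65x^3$.

\begin{proof}[Proof of Corollary~\ref{cor:lower}]
Let $N=\lceil n/k\rceil$ and $t=\frac{\log N}{2k}$, so that $\beta=\cosh^2t$.

(i) Let $s=\frac{\log n}{k}\ge1$. Since $k\le\log n\le\sqrt n$, we have $N\ge\sqrt n$ and $t\ge s/4$. Convexity of $u\mapsto u^s$ gives $\cosh(s/4)\ge(\cosh\frac14)^s$. Hence $\beta\ge(\cosh^2\frac14)^s\ge(17/16)^s\ge e^{s/17}=n^{1/(17k)}$.

(ii) From $N\ge2$ and $N\ge n/k$ we get $N^2\ge2n/k$, so $t\ge\frac{\log(2n/k)}{4k}$. Now use $\beta=1+\sinh^2t\ge1+t^2$.

(iii) We have $\beta\ge\frac14e^{2t}\ge\frac14(n/k)^{1/k}$, and $k^{1/k}\le e^{1/e}<\frac32$.
\end{proof}

\appendix
\section{Proofs of Preliminary Facts}\label{app:facts}

\begin{proof}[Proof of Fact~\ref{fact:cheb}]
The double angle formulas give $T(\cos^2\theta)=\cos2k\theta$ and $T(\cosh^2\theta)=\cosh2k\theta$. The first identity proves (a), with $x_j=\cos^2\frac{j\pi}{2k}$, and the second proves (c). By (a), $T$ has $k$ roots $r_1,\dots,r_k$ in $(0,1)$, and $T(1)=1$. So $T(1+z)=\prod_i\bigl(1+\frac{z}{1-r_i}\bigr)$ has positive coefficients as a polynomial in $z$, which proves (b).
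\end{proof}

\end{document}
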